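\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\begin{center}
{\LARGE\bf Failure of universality and rigidity for circle\\[4pt]
homeomorphisms with one power-law singularity}
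\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $f$ be a circle homeomorphism which is an analytic diffeomorphism outside one point,
where it has a power-law singularity of order $\ell$ and asymmetry $c$.
For breaks ($\ell=1$) and for the classical critical points ($c=1$, $\ell$ odd), two such maps
with the same rotation number of bounded type have asymptotic renormalizations and are smoothly conjugate.
We prove that this principle is false for general $(\ell,c)$.
For every $c\neq1$ and every $\ell\neq1$ close enough to $1$, we find a quadratic irrational rotation number
and a continuum of maps with these data which are pairwise conjugate by singular homeomorphisms.
Inside this single topological class, renormalization has a compact invariant set of positive entropy.
\end{abstract}

\section{Introduction and results}

Two minimal circle homeomorphisms with the same rotation number are topologically conjugate.
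Rigidity theory asks when the conjugacy is smooth. For smooth diffeomorphisms, Herman \cite{He}
and his successors showed that an arithmetic condition on the rotation number suffices.
For maps with a singular point one must also match the local type of the singularity.
Smoothness is then deduced from \emph{universality}, which means that the renormalizations of the two maps
approach each other. This program has been carried out for two kinds of singular points.

The first kind is a break, that is, a jump of the derivative. Vul \& Khanin \cite{VK} discovered that
the renormalizations of a map with a break become M\"obius. Akhadkulov, Noorani \& Akhatkulov \cite{ANA}
proved that this remains true under a Zygmund condition on the derivative, and raised the question of
how much rigidity survives when the M\"obius approximation is weaker.
For $C^{2+\nu}$ maps, after the works of Khanin \& Khmelev \cite{KKh} and Khanin \& Teplinsky \cite{KT13},
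universality was proved by Khanin \& Koci\'c \cite{KK14}, and rigidity for almost all rotation numbers by
Khanin, Koci\'c \& Mazzeo \cite{KKM}. Several small breaks were treated recently by
Goncharuk, Gorbovickis \& Yampolsky \cite{GGY}.

The second kind is a critical point $x|x|^{\ell-1}$. For odd integers $\ell\ge3$, the picture conjectured by
Lanford \cite{La} was established by de Faria \& de Melo \cite{FM}, Yampolsky \cite{Ya},
Khanin \& Teplinsky \cite{KT07} and Guarino \& de Melo \cite{GM}. Gorbovickis \& Yampolsky \cite{GY}
extended it, for bounded type, to orders close to these integers. Orders close to $1$ were studied
perturbatively by Jonker \& Rand \cite{JR}.

Both kinds belong to one family of scale-invariant singularities, described by an order $\ell$ and an asymmetry $c$.
The results above suggest a general principle: for rotation numbers of bounded type, the rotation number
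and the pair $(\ell,c)$ determine the map up to smooth conjugacy.
The failures of rigidity that we know from the literature do not contradict it. They involve
rotation numbers of unbounded type \cite{Av,KK13}, low smoothness \cite{CMMT}, or maps which are not homeomorphisms,
such as Lorenz maps \cite{MW}, strongly asymmetric unimodal maps \cite{KS} and maps with a flat interval.
We refer to Martens, Palmisano \& Winckler \cite{MPW} for a survey.

In this work we show that the principle is false. It fails arbitrarily close to every break,
for a quadratic irrational rotation number, and for maps which are analytic outside the singular point.
The renormalizations of our examples have bounded geometry and stay close to a M\"obius pair, but they move chaotically.

\subsection{Renormalizations of circle maps with one singular point}

For $\ell,c>0$ put
$$
P(x)=P_{\ell,c}(x)=\begin{cases} c^{-1}x^{\ell}, & x\ge0,\\ -c\,|x|^{\ell}, & x\le 0.\end{cases}
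$$
Denote by $\Sing(\ell,c)$ the class of orientation-preserving homeomorphisms $f$ of $\mathbb{S}^1=\R/\Z$ such that
\begin{itemize}
\item[(i)] $f$ is real-analytic with $f'>0$ on $\mathbb{S}^1\setminus\{0\}$;
\item[(ii)] $f$ equals $P_{\ell,c}$ in some orientation-preserving real-analytic charts centered at $0$ and $f(0)$.
\end{itemize}
The numbers $\ell$ and $c$ are invariants of orientation-preserving $C^1$ conjugacy.
If $\ell=1$, then $c=\sqrt{f'(0-)/f'(0+)}$ is the size of the break.
If $\ell>1$, then $f$ is a $C^1$ map with one critical point.

Suppose that the rotation number $\rho=[k_1,k_2,\dots]=1/(k_1+1/(k_2+\cdots))$ is irrational, and let
$q_0=1$, $q_1=k_1$, $q_{n+1}=k_{n+1}q_n+q_{n-1}$. The pair $(f^{q_n},f^{q_{n+1}})$ is the first return map to the arc
around $0$ with endpoints $f^{q_{n+1}}(0)$ and $f^{q_n}(0)$. The \emph{$n$th renormalization} $\cS_n(f)$ is this pair,
written in the linear coordinate in which $f^{q_n}(0)=1$. We say that $f$ and $\wt f$ have
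\emph{asymptotic renormalizations} if the Hausdorff distance between the graphs of $\cS_n(f)$ and $\cS_n(\wt f)$
tends to zero. For comparison with our results we record what is known for bounded type. It is not used below.

\begin{theo}[\cite{KK14,FM,GM,GY}]\label{known}
Let $f,\wt f\in\Sing(\ell,c)$ have the same irrational rotation number, with all $k_n\le B$. Suppose that either
$\ell=1$ and $c\ne1$, or $c=1$ and $\ell$ is close enough, depending on $B$, to an odd integer greater than $1$.
Then $f$ and $\wt f$ have asymptotic renormalizations and are $C^1$-conjugate.
\end{theo}

\subsection{Main results}

\begin{theo}\label{main1}
For every $c\neq1$ there is $\eta_0>0$ with the following property. If $0<|\ell-1|<\eta_0$, then there are a
quadratic irrational $\rho$ and a continuum of maps in $\Sing(\ell,c)$, all topologically conjugate to the rotation by $\rho$,
such that for any two of them, $f\ne\wt f$:
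\begin{itemize}
\item[(a)] the renormalizations of $f$ and $\wt f$ are not asymptotic;
\item[(b)] the conjugacy $h$ between $f$ and $\wt f$ with $h(0)=0$ has a finite non-zero derivative at no point.
In particular $h'=0$ almost everywhere, and $f$ and $\wt f$ are not $C^1$-conjugate.
\end{itemize}
\end{theo}

The reflection $x\mapsto-x$ replaces $(c,\rho)$ by $(1/c,1-\rho)$, so we may assume $c<1$.
Our second result describes the dynamics behind Theorem \ref{main1}. In it, $\cR$ is the operator on commuting
pairs which takes $\cS_{2n}$ to $\cS_{2n+2}$; it is given by formula \eqref{renorm}.

\begin{theo}\label{main2}
Let $0<c<1$ and $N\ge2$. There are $K\ge1$ and $\eta_0>0$ such that the following holds whenever
$0<|\ell-1|<\eta_0$ and $m$ is an even positive integer with $4K\le|\ell-1|\,m^2\le 8K$.
There is a compact set $\cH$ of commuting pairs, each of which defines a minimal map in $\Sing(\ell,c)$ with rotation number
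$$
\rho_m=[1,1,m,1,m,1,m,\dots],
$$
such that $\cR(\cH)=\cH$. There is a continuous surjection $\Pi:\cH\to\{0,\dots,N-1\}^{\N}$
which semiconjugates $\cR$ to the shift. In particular, $\cR|_{\cH}$ has topological entropy at least $\log N$.
If the sequences $\Pi(\zeta)$ and $\Pi(\wt\zeta)$ differ in infinitely many places, then the circle maps defined by
$\zeta$ and $\wt\zeta$ satisfy \emph{(a)} and \emph{(b)}.
\end{theo}

\noindent\textbf{Remark.}
\begin{itemize}
\item In the classical renormalization horseshoes \cite{Ya,KT13} the symbols are partial quotients, so a
periodic continued fraction corresponds to one periodic orbit. Here the rotation number is constant on $\cH$
and the symbols are geometric.
\item The pairs of $\cH$ are $\mathcal O(|\ell-1|^{1/2})$-close to one M\"obius pair. So a uniformly small
error in the M\"obius approximation of \cite{VK,ANA} is compatible with a complete loss of rigidity.
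\item The closest earlier results are those of Martens \& Winckler \cite{MW}, who found instability of
renormalization inside topological classes of Lorenz maps, and of Chandramouli, Martens, de Melo \& Tresser \cite{CMMT},
who found positive entropy for period doubling in the class $C^{1+\mathrm{Lip}}$.
\end{itemize}

The mechanism is as follows. During one renormalization step an orbit spends about $m/2$ iterations leaving the singular point
and $m/2$ iterations coming back. These iterations create a Schwarzian derivative of size $(\ell-1)m$.
At the next step this Schwarzian changes the rate of escape from the singular point by an amount of the same size.
After $m/2$ iterations, the phase with which the orbit crosses the macroscopic part of the circle has therefore moved by about $(\ell-1)m^2$.
That phase decides how the old Schwarzian enters the new one. For the normalized Schwarzian $G$ we obtain, as $m\to\infty$, the model
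\begin{equation}\label{model}
G\longmapsto g+L_{\vartheta}G,\qquad \vartheta=k\,\bigl(\Lambda(G)+\mathrm{const}\bigr),\qquad k=-(\ell-1)m^2/4 .
\end{equation}
Here $g$ is a fixed function, $\Lambda$ is a linear functional, and $L_\vartheta$ is a linear contraction depending
periodically on $\vartheta$. For breaks the term $g$ is absent and the Schwarzian dies out.
For $\ell\ne1$ and large $|k|$, the phase $\vartheta$ is stretched many times around its circle.

In Section 2 we introduce coordinates on the space of pairs and prove that the dependence on $\vartheta$ in \eqref{model} never degenerates.
In Section 3 we estimate long orbits. In Section 4 we compare $\cR$ with the model and show that it stretches families of pairs.
Section 5 contains the proofs of the main theorems.

\section{Almost commuting pairs and transfer operators}

From now on
$$
\lambda=1/c>1,\qquad s=\log\lambda,\qquad \eta=\ell-1 .
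$$
The two halves of $P$ extend, by principal branches, to $P_+(x)=\lambda x^\ell$ on $\C\setminus(-\infty,0]$ and to
$P_-(x)=-\lambda^{-1}(-x)^\ell$ on $\C\setminus[0,\infty)$. We write $S\varphi$ for the Schwarzian derivative of $\varphi$, so that
$SP_\pm(x)=(1-\ell^2)/(2x^2)$.

\subsection{Coordinates on the space of pairs}

Let $D\subset D'$ be the open discs about $0$ of radii $2$ and $3$. Let $\Omega_0\subset\Omega\subset\Omega'$ be the open discs with
diameters $[0,\lambda]$, $[-\frac12,\lambda+\frac12]$ and $[-\frac23,\lambda+\frac23]$. Put
$$
y_*=\frac{\lambda}{\lambda-1},\qquad Y(y)=1+\frac y{y_*},\qquad
\alpha_0(y)=1+y,\qquad \beta_\omega(y)=y_*\Bigl(1-\frac{\lambda e^{-2\omega}}{Y(y)}\Bigr).
$$
Thus $Y([0,\lambda])=[1,\lambda]$ and $\beta_0(y)=(y-\lambda)/Y(y)$. The disc $Y(\Omega')$ has a real diameter which is compactly
contained in $(\lambda^{-1},\lambda^2)$. Hence we can fix $0<r<\frac14\min(s,1)$ such that
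\begin{equation}\label{r}
|\arg Y|\le\frac\pi2-3r,\qquad -s+3r\le\log|Y|\le 2s-3r\qquad\text{on }\Omega',
\end{equation}
and such that $|\beta_\omega(0)+\lambda|<\frac12$ for $|\omega|\le r$.

A \emph{pair} $\zeta=(\alpha,\beta)$ consists of holomorphic functions $\alpha$ on $D$ and $\beta$ on $\Omega$,
with three bounded derivatives and with $\alpha(0)=1$. It represents the two maps $\alpha\circ P$ and $\beta\circ P$.
We call it \emph{real} if $\alpha$ and $\beta$ are real on the real line. We write $\|\cdot\|$ for the supremum norm and
$\|\cdot\|_3$ for the $C^3$ norm on these discs; the latter defines the topology on pairs. Consider the germs at $0$
$$
U=\alpha\circ P_-\circ\beta,\qquad V=\beta\circ P_+\circ\alpha .
$$
If $\zeta$ is close to $(\alpha_0,\beta_0)$ and $\eta$ is small, they are defined and close to $y/Y(y)$ on a fixed disc about $0$.
The pair is \emph{commuting} if $U=V$. It is \emph{almost commuting} if
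$$
U(0)=V(0)=:\eps,\qquad U'(0)=V'(0)=:\kappa .
$$
Working with almost commuting pairs and recovering exact commutation in the limit is a standard device; see for instance \cite{GGY}.
For $G\in H^\infty(\Omega)$ let
$$
\Lambda(G)=\int_0^\lambda G(y)\,\frac{y(\lambda-y)}{\lambda}\,dy .
$$

\begin{lemm}\label{coord}
There is a neighbourhood $\mathcal U$ of $\beta_0$ with the following property. Let $\alpha(0)=1$, and let $\eta$, $\|\alpha-\alpha_0\|_3$,
$\eps\in\C$ and $\Sigma\in H^\infty(\Omega)$ be small enough. Then there is exactly one $\beta\in\mathcal U$ such that
$S\beta=\Sigma$ and $(\alpha,\beta)$ is almost commuting with $U(0)=\eps$. It depends holomorphically on $(\alpha,\Sigma,\eps)$
and is real for real data. Moreover,
\begin{align}
\|\beta-\beta_0\|_3&=\mathcal O\bigl(|\eta|+|\eps|+\|\alpha-\alpha_0\|_3+\|\Sigma\|\bigr),\label{betaclose}\\
2\log\kappa&=\Lambda(\Sigma)+\mathcal O\bigl(|\eta|+|\eps|+\|S\alpha\|+\|\Sigma\|^2\bigr).\label{kappa}
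\end{align}
\end{lemm}

\begin{proof}
Apply the implicit function theorem to the map
$$
\beta\mapsto\bigl(S\beta,\ U(0),\ V(0),\ \log (U'(0)/V'(0))\bigr).
$$
For $\eta=0$ and $\alpha=\alpha_0$ its last three components are $1+\beta(0)/\lambda$, $\beta(\lambda)$ and
$\log\frac{\beta'(0)}{\lambda^2\beta'(\lambda)}$, and all four components vanish at $\beta_0$. The derivative at $\beta_0$ in the direction $\beta_0'v$ is
$$
\bigl(v''',\ v(0),\ v(\lambda)/\lambda,\ v'(0)-v'(\lambda)+\text{a combination of }v(0),v(\lambda)\bigr).
$$
The map $v\mapsto v'''$ is onto $H^\infty(\Omega)$ and its kernel consists of the quadratic polynomials, on which the last three
functionals are independent. So the derivative is an isomorphism. This proves everything except \eqref{kappa}.

Write $\mathrm{Cr}(\varphi;a,b)=\varphi'(a)\varphi'(b)(a-b)^2/(\varphi(a)-\varphi(b))^2$ and $p=-\beta(0)$.
Since $\alpha(-p^\ell/\lambda)=\beta(\lambda)=\eps$, the chain rule gives
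$$
\kappa^2=U'(0)V'(0)=\ell^2p^{-\eta}(1-\eps)^2(1+\eps/p)^2\;\mathrm{Cr}(\alpha;-p^\ell/\lambda,0)\;\mathrm{Cr}(\beta;0,\lambda).
$$
The quantity $\log\mathrm{Cr}(\varphi;a,b)$ does not change when $\varphi$ is post-composed with a M\"obius map.
It is therefore a holomorphic function of $S\varphi$ near $S\varphi=0$, and it vanishes at $0$.
So the factor containing $\alpha$ is $1+\mathcal O(\|S\alpha\|)$. For $\varphi=\mathrm{id}+v$, the first variation of $S\varphi$ is $v'''$
and that of $\log \mathrm{Cr}(\varphi;0,\lambda)$ is
$$
v'(0)+v'(\lambda)-\tfrac2\lambda\bigl(v(\lambda)-v(0)\bigr)=\Lambda(v'''),
$$
by two integrations by parts. Hence $\log\mathrm{Cr}(\beta;0,\lambda)=\Lambda(\Sigma)+\mathcal O(\|\Sigma\|^2)$, and \eqref{kappa} follows.
\end{proof}

\subsection{The transfer operators}

Put $Q(t)=\lambda e^t/(1+e^t)$. For $|\Im\theta|<3r$ consider the M\"obius map $M_\theta=Q(\theta+\log Y)$.
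By \eqref{r} it sends $\Omega'$ into $\Omega_0$, and $|M_\theta'|\le Ce^{-|\Re\theta|}$ on $\Omega'$. Therefore
$$
L_\theta G=\sum_{j\in\Z}(G\circ M_{\theta+js})\,(M'_{\theta+js})^2
$$
defines a bounded, holomorphic, $s$-periodic family of operators on $H^\infty(\Omega)$.

\begin{lemm}\label{contr}
There are $\sigma<1$ and an equivalent norm $\|\cdot\|_*$ on $H^\infty(\Omega)$ such that
$\|L_\theta G\|_*\le\sigma\|G\|_*$ for all real $\theta$.
\end{lemm}

\begin{proof}
For real $\theta_i$, the function $L_{\theta_1}\cdots L_{\theta_n}G$ is a sum of terms $(G\circ M)(M')^2$, where each $M$ is a composition of
$n$ maps $M_\theta$. The intervals $M_{\theta+js}([0,\lambda])$, $j\in\Z$, tile $(0,\lambda)$, so the intervals $M([0,\lambda])$
have total length at most $\lambda$. Each $M$ is univalent on $\Omega'$, so $\sup_\Omega|M'|\le C|M([0,\lambda])|$ by Koebe's theorem.
Since $\overline{\Omega}_0\subset\Omega$, the maps $M_\theta$ contract the hyperbolic metric of $\Omega$ by a fixed factor $\sigma<1$,
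and so $|M([0,\lambda])|\le C\sigma^n$. Hence $\|L_{\theta_1}\cdots L_{\theta_n}\|\le C\sigma^n$.
Take for $\|G\|_*$ the supremum of $\sigma^{-n}\|L_{\theta_1}\cdots L_{\theta_n}G\|$ over all $n\ge0$ and all real $\theta_i$.
\end{proof}

Let $g=(Y'/Y)^2=(y+y_*)^{-2}$ and
$$
\cG=\Bigl\{g+\sum_{n\ge1}L_{\theta_1}\cdots L_{\theta_n}g\ :\ \theta_1,\theta_2,\ldots\in\R\Bigr\}.
$$
This set is compact, being a continuous image of $(\R/s\Z)^{\N}$. It satisfies $\cG=\bigcup_{\theta\in\R}(g+L_\theta\cG)$,
and its elements are positive on $[0,\lambda]$. The next lemma is the source of the instability.

\begin{lemm}\label{nondeg}
For every $G\in\cG$ the function $\theta\mapsto\Lambda(L_\theta G)$ is not constant on $\R$.
\end{lemm}

\begin{proof}
We first continue $G$ analytically. Let $\Gamma=(-\infty,-y_*]\cup\{\infty\}$. For real $\theta$, the map $M_\theta$ sends $\C\setminus\Gamma$ onto
$\C\setminus((-\infty,0]\cup[\lambda,\infty))$, which is contained in $\C\setminus\Gamma$. Hence $G$ is a sum of terms
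$$
\bigl((\log Y\circ M)'(y)\bigr)^2=\Bigl(\frac1{y-a}-\frac1{y-b}\Bigr)^2,\qquad a,b\in\Gamma .
$$
On a compact subset of $\C\setminus\Gamma$ the ratios $|y-a|/|a|$, $a\in\Gamma$, are bounded below. So each term is bounded there by a constant
times its positive value at $0$. Thus $G$ is holomorphic on $\C\setminus\Gamma$.

We have $Q(t)\in\Gamma$ if and only if $e^t\in[-1,-\lambda^{-1}]$. Therefore $G^\flat=(G\circ Q)(Q')^2$ is holomorphic outside
the segments $[-s,0]+\pi i+2\pi i\Z$. It has period $2\pi i$ and decays exponentially as $\Re t\to\pm\infty$. Put
$$
G^\sharp(t)=\sum_{j\in\Z}G^\flat(t+js).
$$
(This is an infinitesimal form of the Mather invariant of an interval diffeomorphism.) The function $G^\sharp$ is holomorphic
outside the lines $\Im t\in\pi+2\pi\Z$ and has periods $s$ and $2\pi i$. By definition,
\begin{equation}\label{sharp}
L_\theta G=G^\sharp(\theta+\log Y)\,g .
\end{equation}
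The substitution $u=\log Y(y)$ gives
$$
\Lambda(L_\theta G)=\int_0^sG^\sharp(\theta+u)\,\phi(u)\,du,\qquad \phi(u)=\frac{\lambda+1-e^u-\lambda e^{-u}}{\lambda-1}.
$$
For $\xi\in(2\pi/s)\Z\setminus\{0\}$ one computes $\int_0^s\phi(u)e^{i\xi u}du=-2/(1+\xi^2)\ne0$.

Suppose now that $\Lambda(L_\theta G)$ is constant. Then all non-trivial Fourier coefficients of $G^\sharp$ vanish, so $G^\sharp$ is constant.
The difference $G^\sharp-G^\flat$ is holomorphic near the open segment $(-s,0)+\pi i$. Hence $G^\flat$ extends holomorphically over
this segment, which means that $G$ is holomorphic on $\C\setminus\{-y_*\}$.

Write $G=g+L_\theta G_1$ with $G_1\in\cG$. By \eqref{sharp},
$$
G=\bigl(1+G_1^\sharp(\theta+\log Y)\bigr)g\qquad\text{on }\C\setminus\Gamma .
$$
So $G_1^\sharp$ extends to an entire function. It is doubly periodic, hence constant, and thus $G$ is a positive multiple of $g$.
But $g^\flat$ is the square of the logarithmic derivative of $Y\circ Q=(1+\lambda e^t)/(1+e^t)$. Modulo $2\pi i$, its only poles are
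$\pi i$ and $\pi i-s$, and both are double with leading coefficient $1$. Hence $g^\sharp$ has a double pole at $\pi i$ with leading
coefficient $2$. This contradicts the constancy of $G^\sharp$.
\end{proof}

By periodicity and the compactness of $\cG$ we obtain a uniform version.

\begin{cor}\label{good}
There is $\nu>0$ such that, for every $G\in\cG$, every closed real interval of length $s$ contains a point $\theta$ with
$\bigl|\frac{d}{d\theta}\Lambda(L_\theta G)\bigr|\ge\nu$.
\end{cor}

We call such a point $\theta$ \emph{good} for $G$.

\section{Estimates for long orbits}

Let $K\ge1$ be a number to be fixed in Lemma \ref{stretch}. In this section and the next, $m$ is a large even integer and
$$
k=-\eta m^2/4,\qquad K\le|k|\le 2K .
$$
The symbols $\mathcal O$ and $o$ refer to $m\to\infty$. They may depend on $\lambda$ and $K$, and are uniform in all other variables.
The letter $C$ denotes constants depending on $\lambda$ only.

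Put $\eps_m=(\lambda-1)\lambda^{-1-m/2}$. For a pair given by Lemma \ref{coord} with $\eps\neq0$, define $G$, $\omega$ and $\vartheta$ by
$$
S\beta=-\eta m\,G,\qquad \eps=\eps_me^{\omega},\qquad \vartheta=\frac m2\log\kappa-\frac{\eta sm^2}8 .
$$
If $\|S\alpha\|\le m^{-2}$ and $G$, $\omega$ are bounded, then \eqref{kappa} gives $\log\kappa=\mathcal O(1/m)$ and
\begin{equation}\label{theta}
\vartheta=k\bigl(\Lambda(G)+s/2\bigr)+\mathcal O(1/m).
\end{equation}
Let $\cC$ be the set of those pairs given by Lemma \ref{coord} for which
$$
\|\alpha-\alpha_0\|_3\le m^{-1/2},\quad \|S\alpha\|\le m^{-2},\quad \mathrm{dist}_*(G,\cG)\le1,\quad |\omega|\le r,\quad |\Im\vartheta|\le r .
$$
By \eqref{betaclose} we have $\|\beta-\beta_0\|_3=o(1)$ on $\cC$, and $\cC$ is closed.

Fix a pair in $\cC$. We study the map
$$
H=\alpha\circ P_-\circ\beta\circ P_+ .
$$
It is close to the M\"obius map $\lambda x/E(x)$, where $E(x)=1+(\lambda-1)x$. We use the coordinate
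$$
z(x)=\frac{x+\delta}{1-x+\delta},\qquad\text{where}\quad \delta=\frac{\eps}{\lambda-1}=\lambda^{-1-m/2}e^\omega .
$$
Call a point $x$ \emph{admissible} if $z(x)=e^t$ with
\begin{equation}\label{adm}
|\Im t|<\frac\pi2,\qquad \log|\delta|+\frac r2\le\Re t\le-\log|\lambda\delta|-\frac r2 .
\end{equation}
We have $x+\delta=(1+2\delta)z/(1+z)$ and $1-x+\delta=(1+2\delta)/(1+z)$. So an admissible point is $\mathcal O(|\delta|)$-close to the disc with
diameter $[0,1]$, and for large $m$ it satisfies
\begin{equation}\label{frac}
\Bigl|\frac{\delta}{x+\delta}\Bigr|\le e^{-r/4},\qquad \Bigl|\frac{\lambda\delta}{1-x+\delta}\Bigr|\le e^{-r/4}.
\end{equation}
In particular $|x|\asymp\min(1,|z|)$ and $|1-x|\asymp|1-x-\eps|\asymp\min(1,|z|^{-1})$.

\begin{lemm}\label{onestep}
Let $x$ be admissible, $z=z(x)=e^t$ and $u=e^{-|\Re t|}$. Then the points $y=P_+(x)$, $w=-\beta(y)$, $v=P_-(-w)$ and $H(x)=\alpha(v)$
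are well defined, and
\begin{equation}\label{xw}
x=\frac z{1+z}\Bigl(1-\frac\delta{x+\delta}\Bigr)(1+o(1)),\qquad
w=\frac\lambda{1+\lambda z}\Bigl(1-\frac{\lambda\delta}{1-x+\delta}\Bigr)(1+o(1)).
\end{equation}
The point $y=\lambda x(1+o(1))$ is $o(1)$-close to $\Omega_0$, and $v=-\lambda^{-1}w(1+o(1))$ has modulus at most $1+o(1)$. Moreover,
\begin{equation}\label{step}
\log\frac{z(H(x))}{\lambda z(x)}=\eta t-\sgn(\Re t)\log\kappa+\mathcal O(m^{-2})+o(1)\Bigl(u+\frac{|\delta|}u\Bigr).
\end{equation}
\end{lemm}

\begin{proof}
The formula for $x$ is immediate. Together with \eqref{frac} it shows that $|\arg x|$ stays away from $\pi$ and that $\log x=\mathcal O(m)$.
Hence $y=\lambda x(1+\mathcal O(1/m))$.

Next, $1-x^\ell=(1-x)(1+\mathcal O(\eta))$, because $|x\log x|\le C|1-x|$. The divided difference of $\beta$ at $y$ and $\lambda$ is $o(1)$-close to
that of $\beta_0$, which is $1/Y(y)=(1+o(1))/E(x)$. Since $\beta(\lambda)=\eps$ and $E(1)=\lambda$, we get
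$$
w=\frac{\lambda(1-x-\eps)}{E(x)}(1+o(1)).
$$
Now $1-x-\eps=(1-x+\delta)-\lambda\delta$ and $E(x)=(1+\lambda z)/(1+z)+\mathcal O(|\delta|)$. This gives the formula for $w$ and the bound
$|w|\le\lambda+o(1)$. As before, $|\arg w|$ stays away from $\pi$ and $\log w=\mathcal O(m)$. The claim about $v$ follows, and
$H(x)=\lambda x/E(x)+o(1)$.

The last relation proves \eqref{step} when $u$ is bounded below. It remains to consider $x$ in small fixed neighbourhoods of $0$ and $1$.
We write $E$ for $E(x)$.

\emph{The case of small $|x|\asymp u$.} On a fixed disc about $0$, the function $(U(y)-\eps)Y(y)/(\kappa y)$ is holomorphic and is $1+o(1)$.
It equals $1$ at $0$, so by the Schwarz lemma it is $1+o(1)|y|$. Therefore, with $\Delta=\log\kappa+\eta\log x=\mathcal O(1/m)$,
$$
H(x)=\eps+e^{\Delta}\frac{\lambda x}{E}\bigl(1+o(1)|x|\bigr).
$$
Since $\eps+\delta=\lambda\delta$, this yields
\begin{align*}
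H(x)+\delta&=\frac{\lambda e^\Delta}{E}\Bigl(x+\delta+o(1)\bigl(|x|^2+|\delta|\bigr)+\mathcal O(|\delta x|)\Bigr),\\
1-H(x)+\delta&=\frac{1-x+\delta}{E}\Bigl(1+\mathcal O(|\delta|)+o(1)|x|\Bigr).
\end{align*}
Divide these two relations. As $|x+\delta|\asymp|x|$ and $\eta\log x=\eta t+\mathcal O(\eta)$, we obtain \eqref{step}.

\emph{The case of small $|\xi|\asymp u$, where $\xi=1-x$.} Put $a=\alpha'(0)$ and $b=(\beta\circ P_+)'(1)$. Both are $1+o(1)$, and $ab=V'(0)=\kappa$.
The Schwarz lemma gives, in the same way,
$$
w=-\eps+b\,\frac{\lambda\xi}{E}\bigl(1+o(1)|\xi|\bigr),\qquad 1-H(x)=a\,\frac{w^\ell}\lambda\bigl(1+o(1)|\xi|\bigr).
$$
Put $\Delta=\log\kappa+\eta\log w=\mathcal O(1/m)$. Since $\delta-\eps/\lambda=\delta/\lambda=\delta/E+\mathcal O(|\delta\xi|)$, we get
\begin{align*}
1-H(x)+\delta&=\frac{e^\Delta}{E}\Bigl(\xi+\delta+o(1)\bigl(|\xi|^2+|\delta|\bigr)+\mathcal O(|\delta\xi|)\Bigr),\\
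H(x)+\delta&=\frac{\lambda(x+\delta)}{E}\Bigl(1+\mathcal O(|\delta|)+o(1)|\xi|\Bigr).
\end{align*}
By \eqref{xw} we have $\eta\log w=-\eta t+\mathcal O(\eta)$, and \eqref{step} follows again.
\end{proof}

For $y\in\Omega'$ define successively
\begin{equation}\label{orbit}
y_0=\eps^\ell y,\qquad w_j=-\beta(y_j),\qquad v_j=P_-(-w_j),\qquad x_{j+1}=\alpha(v_j),\qquad y_{j+1}=P_+(x_{j+1}).
\end{equation}
Thus $x_1=U(\eps^\ell y)$ and $x_{j+1}=H(x_j)$.

\begin{lemm}\label{long}
For large $m$ and all $y\in\Omega'$ the points $x_1,\dots,x_{m-1}$ are admissible. For $1\le j\le m$ we have $z(x_j)=e^{t_j}$, where
\begin{equation}\label{tj}
t_j=\log\delta+js+\log Y(y)+d_j+o(1),\qquad d_j=\min(j,m-j)\log\kappa-\frac{\eta s}2\,j(m-j).
\end{equation}
\end{lemm}

\begin{proof}
Since $\kappa\eps^\eta=1+\mathcal O(1/m)$, we have $x_1=\eps(1+y+o(1))$. Hence $x_1+\delta=\lambda\delta Y(y)(1+o(1))$, which is \eqref{tj} for $j=1$.

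Let $j\le m$ and suppose that $t_1,\dots,t_{j-1}$ satisfy \eqref{adm}. The difference $t_{i+1}-t_i-s$ is the right side of \eqref{step} at $x_i$,
which is $o(1)$. So $\Re t_i$ grows by at least $s/2$ at each step. The numbers $u_i=e^{-|\Re t_i|}$ lie in $[|\delta|,1]$,
and comparison with geometric series gives $\sum_{i<j}(u_i+|\delta|/u_i)\le C$. Summing \eqref{step}, we find
$$
t_j=t_1+(j-1)s+\sum_{i<j}\bigl(\eta t_i-\sgn(\Re t_i)\log\kappa\bigr)+o(1),
$$
and the same holds for smaller indices. Each summand is $\mathcal O(1/m)$, so $t_i=(i-m/2)s+\mathcal O(1)$. In particular
$\sgn(\Re t_i)=\sgn(i-m/2)$ for all but $\mathcal O(1)$ indices. Inserting this into the sum gives $d_j+\mathcal O(1/m)$.
This proves \eqref{tj}. The error term is independent of $j$, since we used only \eqref{adm} for the earlier points.

It remains to see that \eqref{tj} implies \eqref{adm} when $j\le m-1$. We have $|\Im\log\delta|\le r$ and $|\Im d_j|\le|\Im\vartheta|\le r$.
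So $|\Im t_j|\le\frac\pi2-r+o(1)$ by \eqref{r}. Next, $d_j=\mathcal O(\min(j,m-j)/m)$ and $2\log|\delta|\le-(m+2)s+2r$. Using \eqref{r} again,
\begin{align*}
\Re t_j-\log|\delta|&\ge (j-1)s+3r-\mathcal O(j/m)-o(1)\ge r/2,\\
-\log|\lambda\delta|-\Re t_j&\ge(m-1-j)s+r-\mathcal O((m-j)/m)-o(1)\ge r/2 .
\end{align*}
This closes the induction.
\end{proof}

\section{Comparing renormalization with the model}

For $\zeta\in\cC$ define $\cR\zeta=(\wh\alpha,\wh\beta)$ by
\begin{equation}\label{renorm}
\wh\alpha(y)=\eps^{-1}V(\eps^\ell y),\qquad
\wh\beta(y)=\eps^{-1}\,\beta\circ(P_+\circ\alpha\circ P_-\circ\beta)^m(\eps^\ell y)=-\eps^{-1}w_m .
\end{equation}
In terms of $A=\alpha\circ P$ and $B=\beta\circ P$, this is the pair $(B\circ A,\,(B\circ A)^m\circ B)$ rescaled by $\eps$.
All objects attached to $\cR\zeta$ will carry a hat.

\begin{prop}\label{compare}
For large $m$ and $\zeta\in\cC$, the functions $\wh\alpha$ and $\wh\beta$ are holomorphic on $D'$ and $\Omega'$ respectively. On these discs
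\begin{equation}\label{zero}
\wh\alpha=\alpha_0+\mathcal O(1/m),\qquad S\wh\alpha=\mathcal O(\eps_m),\qquad \wh\beta=\beta_\omega+o(1).
\end{equation}
The function $\wh G=-S\wh\beta/(\eta m)$ satisfies
\begin{equation}\label{first}
\wh G=g+L_{\vartheta+\omega}G+o(1)\qquad\text{on }\Omega .
\end{equation}
The pair $\cR\zeta$ is almost commuting, and
\begin{equation}\label{comm}
\wh U^{-1}\circ\wh V(y)=\eps^{-\ell}\,U^{-1}\circ V(\eps^\ell y).
\end{equation}
\end{prop}

\begin{proof}
We have $\wh\alpha(y)=1+\kappa\eps^\eta y+\mathcal O(\eps_m)$ and $S\wh\alpha(y)=\eps^{2\ell}SV(\eps^\ell y)$. This gives the claims about $\wh\alpha$.
Since $d_m=0$ and $\delta^2\lambda^{m+2}=e^{2\omega}$, Lemma \ref{long} gives
$$
1-x_m+\delta=\lambda^2\delta e^{-2\omega}Y^{-1}(1+o(1)).
$$
Hence $x_m=1+\mathcal O(|\delta|)$, the point $w_m$ is defined, and
$$
-w_m=\eps-(1-x_m)+o(|\delta|)=\lambda\delta\bigl(1-\lambda e^{-2\omega}/Y+o(1)\bigr).
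$$
This proves \eqref{zero}.

Let primes denote derivatives with respect to $y\in\Omega$. The chain rule applied to \eqref{orbit} gives
$$
S\wh\beta=\sum_{j=0}^{m}S\beta(y_j)(y_j')^2+\sum_{j=0}^{m-1}S\alpha(v_j)(v_j')^2
+\frac{1-\ell^2}2\sum_{j=0}^{m-1}\Bigl[\Bigl(\frac{x_{j+1}'}{x_{j+1}}\Bigr)^2+\Bigl(\frac{w_j'}{w_j}\Bigr)^2\Bigr]=:\Sigma_1+\Sigma_2+\Sigma_3 .
$$
The estimates of Section 3 hold on $\Omega'$, so by Cauchy's formula we may differentiate them on $\Omega$. Thus $t_j'=Y'/Y+o(1)$.
With $z_j=e^{t_j}$ and $1\le j<m$, formula \eqref{xw} gives
$$
\frac{x_j'}{x_j}=\frac{t_j'}{1+z_j}+\mathcal O(1),\qquad \frac{w_j'}{w_j}=-\frac{\lambda z_jt_j'}{1+\lambda z_j}+\mathcal O(1).
$$
Both errors are $o(1)$ when $\sqrt m\le j\le m-\sqrt m$. All these quantities are bounded, and so are $w_0'/w_0$ and $x_m'/x_m$.
If $j$ is at distance at least $\sqrt m$ from $0$, $m/2$ and $m$, then either $z_j$ or $1/z_j$ is $o(1)$. In both cases
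$(x_j'/x_j)^2+(w_j'/w_j)^2=g+o(1)$. Therefore $\Sigma_3=-\eta m\,(g+o(1))$.

On $\Omega'$ we have $y_j=\mathcal O(\lambda^{j-m/2})$ for $j\le m/2$ and $y_j-\lambda=\mathcal O(\lambda^{m/2-j})$ for $j\ge m/2$.
Hence $y_j'=\mathcal O(\lambda^{-|j-m/2|})$ on $\Omega$, and $v_j'=\mathcal O(|y_j'|)$. It follows that $\Sigma_2=\mathcal O(m^{-2})=o(|\eta|m)$.

Finally, $d_{m/2}=\vartheta$ and $d_{j+1}-d_j=\mathcal O(1/m)$. So for each fixed $i\in\Z$, formula \eqref{tj} gives
$$
t_{m/2+1+i}=\vartheta+\omega+is+\log Y+o(1),\qquad y_{m/2+1+i}=M_{\vartheta+\omega+is}+o(1).
$$
The function $G'$ is uniformly bounded near $\overline\Omega_0$, and the tails of the series are uniformly geometric.
Hence $\Sigma_1=-\eta m\,(L_{\vartheta+\omega}G+o(1))$. This proves \eqref{first}.

The germs $\wh U$ and $\wh V$ are defined, by \eqref{zero} and the choice of $r$. Let
$W=\beta\circ(P_+\circ\alpha\circ P_-\circ\beta)^m\circ P_+$. This map is defined and locally injective near $\eps$, because $P_+(\eps)=\eps^\ell\lambda$ and $\lambda\in\Omega'$.
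Using $P_\pm(\eps x)=\eps^\ell P_\pm(x)$, which holds at the relevant points since $|\arg\eps|\le r$, and regrouping the compositions, we get
$$
\wh U(y)=\eps^{-1}W\circ U(\eps^\ell y),\qquad \wh V(y)=\eps^{-1}W\circ V(\eps^\ell y).
$$
This gives \eqref{comm} and shows that $\cR\zeta$ is almost commuting.
\end{proof}

By \eqref{zero} and the theorems of Montel and Vitali, $\cR$ is continuous on $\cC$ and $\cR(\cC)$ is relatively compact.
Also, $\cR$ takes holomorphic families of pairs to holomorphic families, and real pairs to real pairs.

Let $0<\mu\le1$, let $G_*\in\cG$, and let $\theta_*$ be good for $G_*$. A \emph{family centered at $(G_*,\theta_*)$} is a holomorphic map
$(\tau,\omega)\mapsto\zeta(\tau,\omega)\in\cC$, defined for $|\tau|<r$, $|\omega|<r$ and real for real parameters, such that the pair $\zeta(\tau,\omega)$ has
$$
\vartheta=\theta_*+\tau,\qquad \eps=\eps_me^\omega,\qquad \|G-G_*\|_*\le\mu .
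$$
For $0\le i<N$ put $\Theta_i=[3is,(3i+1)s]+3Ns\Z$.

\begin{lemm}\label{stretch}
Given $N$, one can choose $\mu$ and then $K$ so that the following holds for all large $m$.
\begin{itemize}
\item[(1)] At least one family exists.
\item[(2)] For every family $\mathcal F$ and every $0\le i<N$ there is a family $\wh{\mathcal F}$, centered at some $(\wh G_*,\wh\theta_*)$ with
$\wh\theta_*\in\Theta_i$, such that every pair of $\wh{\mathcal F}$ with real parameters is the image under $\cR$ of a pair of $\mathcal F$ with real parameters.
\end{itemize}
\end{lemm}

\begin{proof}
(1) Fix $G_*\in\cG$ and apply Lemma \ref{coord} with $\alpha=\alpha_0$, $\eps=\eps_me^\omega$ and $G=G_*+b$. Here $b$ is a complex constant with $\|b\|_*\le\mu$.
By \eqref{theta},
$$
\vartheta=k\bigl(\Lambda(G_*)+s/2\bigr)+k\lambda^2b/6+o(1).
$$
Choose $\theta_*$ good for $G_*$ and within distance $s$ of $k(\Lambda(G_*)+s/2)$. If $K$ is large in terms of $\mu$, Rouch\'e's theorem gives a unique solution
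$b=b(\tau,\omega)$ of $\vartheta=\theta_*+\tau$. It is holomorphic, and it is real for real parameters.

(2) Let $\mathcal F$ be centered at $(G_*,\theta_*)$. We first use $\omega$ to adjust $\wh\eps$. By \eqref{zero},
$$
\wh\eps=\wh\beta(\lambda)=y_*(1-e^{-2\omega})+o(1).
$$
For $|\tau|<r$ and $|\wh\omega|<r$, Rouch\'e's theorem gives a unique $\omega=\omega(\tau,\wh\omega)$ with $|\omega|<r/2$ and $\wh\eps=\eps_me^{\wh\omega}$.
It is holomorphic, real for real parameters, and $o(1)$. Put $\wh\zeta(\tau,\wh\omega)=\cR\zeta(\tau,\omega(\tau,\wh\omega))$.
By Proposition \ref{compare}, this pair satisfies the two conditions on $\alpha$ in the definition of $\cC$. It also has $\|\wh\beta-\beta_0\|_3=o(1)$ and
\begin{equation}\label{Ghat}
\wh G=g+L_{\theta_*+\tau}G+o(1),
\end{equation}
where $G$ belongs to $\zeta(\tau,\omega(\tau,\wh\omega))$. So it is one of the pairs of Lemma \ref{coord}, and \eqref{theta} applies to it.
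The holomorphic function $\Phi(\tau,\wh\omega)=\wh\vartheta/k$ therefore satisfies
$$
\bigl|\Phi(\tau,\wh\omega)-\Lambda(g+L_{\theta_*+\tau}G_*)-s/2\bigr|\le C\mu+o(1).
$$
Moreover $\Phi(0,\wh\omega)-\Phi(0,0)=o(1)$. Indeed $\omega(0,\wh\omega)=o(1)$, so by the Schwarz lemma the function $G$ in \eqref{Ghat} changes by $o(1)$ when $\wh\omega$ varies.

We now fix $\mu$, independently of $K$. Since $\theta_*$ is good, Cauchy's estimate lets us take $\mu$ so small that
$|\partial_\tau\Phi(0,\wh\omega)|\ge\nu/2$ for large $m$. As $|\Phi|\le C$ for large $m$, there is $r_1>0$, depending only on $\lambda$, such that
$$
|\partial_\tau\Phi(\tau,\wh\omega)-\partial_\tau\Phi(0,\wh\omega)|\le\nu/4\qquad\text{for }|\tau|\le r_1 .
$$
So for $|b|<\nu r_1/4$ the equation $\Phi(\tau,\wh\omega)-\Phi(0,\wh\omega)=b$ has a unique solution with $|\tau|<r_1$, and this solution satisfies $|\tau|\le4|b|/\nu$.

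Next we use $\tau$ to adjust $\wh\vartheta$. Put $\wh G_*=g+L_{\theta_*}G_*\in\cG$. By Corollary \ref{good} there is $\wh\theta_*\in\Theta_i$ which is good for $\wh G_*$
and lies within distance $4Ns$ of the real number $k\Phi(0,0)$. For $|\wh\tau|<r$, the equation $\wh\vartheta=\wh\theta_*+\wh\tau$ has the above form with
$$
|b|\le\frac{4Ns+r+o(1)}{K}\le\frac{5Ns}K .
$$
If $K$ is large, it has a unique small solution $\tau(\wh\tau,\wh\omega)$. This solution is holomorphic, real for real parameters, and satisfies $|\tau|\le CN/K$.
By \eqref{Ghat} and Lemma \ref{contr}, at this value of $\tau$,
$$
\|\wh G-\wh G_*\|_*\le\|L_{\theta_*}(G-G_*)\|_*+\|(L_{\theta_*+\tau}-L_{\theta_*})G\|_*+o(1)\le\sigma\mu+\frac{CN}K+o(1).
$$
Choose $K$ so large that also $CN/K\le(1-\sigma)\mu/2$. For large $m$ the right side is then at most $\mu$.
Hence $(\wh\tau,\wh\omega)\mapsto\wh\zeta(\tau(\wh\tau,\wh\omega),\wh\omega)$ takes values in $\cC$ and is the required family.
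\end{proof}

\section{Proofs of main theorems}

We first construct the invariant set. Then we turn its points into circle maps, and finally we study the conjugacies between them.

\medskip
\noindent\textbf{Proof of Theorem \ref{main2}.}
Take $\mu$ and $K$ from Lemma \ref{stretch}. If $\eta_0$ is small, then $m$ is as large as Sections 3 and 4 require.
From now on $\ell$ and $m$ are fixed, and constants may depend on them.

\smallskip
\emph{Step 1. The invariant set.} Let $\cC_i$ be the closed set of real pairs in $\cC$ with $\mathrm{dist}(\vartheta,\Theta_i)\le r$.
The values of $\vartheta$ on two different sets $\cC_i$ differ by at least $s$. Let $\cH$ be the set of all pairs $\zeta_0$ which belong to
an $\cR$-orbit $(\zeta_n)_{n\in\Z}$ contained in $\bigcup_i\cC_i$. Since $\cR$ is continuous with relatively compact image, $\cH$ is compact.
Clearly $\cR(\cH)=\cH$.

Define $\Pi(\zeta_0)=(i_n)_{n\ge0}$ by $\zeta_n\in\cC_{i_n}$. This map is continuous and semiconjugates $\cR$ to the shift.
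Given a finite word, apply Lemma \ref{stretch}(2) once for each letter, and pull back a real pair of the last family.
This gives an orbit segment with that word as its itinerary. By compactness and a diagonal argument, every two-sided sequence is the itinerary of an orbit.
So $\Pi$ is onto.

Along a two-sided orbit, the maps $U_n^{-1}\circ V_n=y+\mathcal O(y^2)$ are holomorphic and uniformly bounded on a fixed disc.
By \eqref{comm}, each step multiplies their Taylor coefficient of order $j\ge2$ by $\eps^{\ell(j-1)}\le1/2$.
Since the orbit has an infinite past, these coefficients vanish. Thus all pairs of $\cH$ are commuting.

\smallskip
\emph{Step 2. The circle maps.} Let $\zeta=(\alpha,\beta)\in\cH$ and $p=-\beta(0)$. The maps
$$
A=\alpha\circ P:[-p,0]\to[\eps,1],\qquad B=\beta\circ P:[0,1]\to[-p,\eps]
$$
are increasing homeomorphisms. Glue a neighbourhood of $-p$ to a neighbourhood of $1$ by the analytic diffeomorphism $\gamma=\alpha\circ\beta^{-1}$.
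Then $[-p,1]$ becomes a real-analytic circle, on which $A$ and $B$ define a homeomorphism $T$.
Near $-p$ we have $B\circ\gamma=V\circ\beta^{-1}=U\circ\beta^{-1}=A$. So $T$ is an analytic diffeomorphism near the glued point.
Near $0$, in the chart $\beta^{-1}$ at the image, $T$ equals $P$.

Every real-analytic circle is analytically diffeomorphic to $\mathbb S^1$. So $T$ defines a map $f\in\Sing(\ell,c)$, unique up to analytic conjugacy.
We write $T_n$ for the map attached to $\zeta_n=\cR^n\zeta$.

\smallskip
\emph{Step 3. The rotation number.} We claim that $T_1$ is the first return map of $T$ to $I=[-\eps\wh p,\eps)$, rescaled by $\eps$.
If $x\in[-\eps\wh p,0)$, then $A(x)$ is close to $1$ and $B(A(x))\in I$. If $x\in[0,\eps)$, put $y=\eps^{-\ell}P(x)\in[0,\lambda)$. The orbit of $x$ is
$$
x,\ -w_0,\ x_1,\ -w_1,\ \dots,\ x_m,\ -w_m .
$$
Indeed $w_0,\dots,w_{m-1}$ are positive by Section 3, and $x_j\ge\eps$ because $x_j$ is a value of $A$. The last point lies in $I$ by \eqref{renorm}.
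The points $-w_j(y)$ increase with $y$. The points $-w_j(0)$ increase with $j$, because $H$ is increasing and $H(0)=\eps>0$. So for $j<m$,
$$
-w_j(y)<-w_j(\lambda)=-w_{j+1}(0)\le-w_m(0)=-\eps\wh p .
$$
This proves the claim.

The rotation number $\rho(T_n)$ is the frequency with which orbits of $T_n$ use the branch $B$.
One use of $A$ at level $n+1$ consists of one $A$ and one $B$ at level $n$. One use of $B$ consists of $m$ uses of $A$ and $m+1$ uses of $B$.
Hence the numbers $a_n=1/\rho(T_n)-1$ satisfy
$$
a_n=\frac{a_{n+1}+m}{a_{n+1}+m+1}=\cfrac1{1+\cfrac1{m+a_{n+1}}}\,.
$$
It follows that $a_0=[1,m,1,m,\dots]$ and $\rho(T)=\rho_m$. The return times at level $n$ are $q_{2n}$ and $q_{2n+1}$.
The chart at $0$ becomes linear under rescaling, so the distance between $\cS_{2n}(f)$ and the pair of maps represented by $\zeta_n$ tends to $0$.

\smallskip
\emph{Step 4. Dynamical partitions.} The two return towers over $I$ form a $T$-invariant finite union of intervals.
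Since $T$ has no periodic points, they cover the circle. We transport them by $P$ to the intervals
$$
J_A=P([-p,0])\subset D,\qquad J_B=P([0,1])=[0,\lambda]\subset\Omega .
$$
The floors of the first tower are the images of $\wh J_A$ under $y\mapsto\eps^\ell y$ and $y\mapsto P_+(\alpha(\eps^\ell y))$.
The floors of the second tower are the images of $\wh J_B=J_B$ under $y\mapsto y_j$, $0\le j\le m$, and $y\mapsto v_j$, $0\le j<m$.
Call these maps \emph{branches}.

By Section 3, each branch is locally injective and sends its disc, $D$ or $\Omega$, into a fixed compact subset of the target disc, $D$ or $\Omega$.
So the branches contract the hyperbolic metrics uniformly. By compactness of $\cH$, their derivatives on the real intervals are bounded below,
and their second derivatives there are bounded.

A \emph{tile} of generation $n$ is the image of the interval $J_A$ or $J_B$ of $\zeta_n$ under a composition $\Psi$ of $n$ successive branches.
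By the chain rule, the tiles shrink exponentially and
\begin{equation}\label{dist}
\bigl|\log\Psi'(y)-\log\Psi'(y')\bigr|\le C|y-y'| .
\end{equation}
The tiles of each generation cover $J_A\cup J_B$, and their endpoints correspond to points of the orbit of $0$.
So this orbit is dense, and $T$ is conjugate to the rotation by $\rho_m$.

\smallskip
\emph{Step 5. Renormalizations and conjugacies.} Let $\zeta,\wt\zeta\in\cH$ have itineraries which differ infinitely often.
Then $|\vartheta_n-\wt\vartheta_n|\ge s$ infinitely often, so $U_n'(0)-\wt U_n'(0)=\kappa_n-\wt\kappa_n$ does not tend to $0$.
The functions $U_n$, $\wt U_n$ are uniformly bounded on a fixed disc, and $A_n\circ B_n=U_n\circ P_+$ to the right of $0$. By Vitali's theorem,
\begin{equation}\label{notconv}
A_n\circ B_n-\wt A_n\circ\wt B_n\quad\text{does not tend to $0$ uniformly on }[0,\tfrac12].
\end{equation}
This proves (a).

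Let $h$ conjugate $T$ to $\wt T$ with $h(0)=0$. By restriction and rescaling it induces conjugacies $h_n$ between $T_n$ and $\wt T_n$.
Put $h_n^*=P\circ h_n\circ P^{-1}$. Then $h_n^*$ maps $J_B$ onto itself, and $h_0^*\circ\Psi=\wt\Psi\circ h_n^*$ for corresponding compositions of $n$ branches.

Suppose that $h$ has a finite non-zero derivative at some point. Then the restriction of $h_0^*$ to $J_A$ or to $J_B$ has such a derivative at some point $\bar y$,
one-sided if $\bar y$ is an endpoint. In that interval choose tiles $\Delta_n\ni\bar y$ of generation $n$.
On $\Delta_n$ the map $h_0^*$ differs from a fixed increasing affine map by $o(|\Delta_n|)$ as $n\to\infty$.

Fix $j\ge1$. The second tower has floors in both $J_A$ and $J_B$, so $\Delta_n$ contains a tile $\Psi_1(J_B)$ of generation $n+1$.
Let $\Psi$ be $\Psi_1$ pre-composed with the linear branches $y\mapsto\eps^\ell y$ of the next $j$ levels.
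The tile $\Psi(J_B)\subset\Delta_n$ has length at least $c_j|\Delta_n|$, with $c_j>0$ independent of $n$.
So $h_0^*$ on this tile, rescaled affinely in the source and in the target, tends to the identity as $n\to\infty$.
By \eqref{dist}, the distortion of $\Psi$ and of $\wt\Psi$ on $J_B$ is at most $C2^{-j}$.
From $h^*_{n+1+j}=\wt\Psi^{-1}\circ h_0^*\circ\Psi$ we conclude that
$$
\limsup_{n\to\infty}\ \sup_{J_B}|h_n^*-\mathrm{id}|\le C2^{-j}.
$$
Since $j$ is arbitrary, $h_n\to\mathrm{id}$ uniformly on $[0,1]$. But $A_n\circ B_n$ maps $[0,\frac12]$ into $[0,1]$, and
$h_n\circ A_n\circ B_n=\wt A_n\circ\wt B_n\circ h_n$ there. This contradicts \eqref{notconv}.

So $h$ has a finite non-zero derivative at no point. By Lebesgue's theorem, $h'=0$ almost everywhere.
A $C^1$ conjugacy would have to send the singular point to the singular point, and would therefore be $h$. This proves (b) and completes the proof of Theorem \ref{main2}. \qed

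\medskip
\noindent\textbf{Proof of Theorem \ref{main1}.}
Let $c<1$ and apply Theorem \ref{main2} with $N=2$. When $|\ell-1|$ is small and non-zero, there is an even $m$ with $4K\le|\ell-1|m^2\le8K$.
Call two sequences of symbols equivalent if they agree from some place on. Each equivalence class is countable, so there is a continuum of classes.
For each class choose one pair of $\cH$ whose itinerary lies in it. The corresponding circle maps have the quadratic irrational rotation number $\rho_m$,
and any two of them satisfy (a) and (b). For $c>1$, conjugate the maps obtained for $1/c$ by $x\mapsto-x$.
Their rotation number becomes $1-\rho_m=[2,m,1,m,1,\dots]$. \qed

\medskip
\noindent\textbf{Afterthought.}
Our construction needs $c\neq1$, an order $\ell$ close to $1$, and partial quotients of size about $|\ell-1|^{-1/2}$.
It says nothing against universality for symmetric critical points of non-integer order.
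It also leaves open whether rigidity can fail for an asymmetric cubic point, for the golden mean, or for a set of rotation numbers of positive measure.
What it does show is that no rigidity theorem for bounded type can cover all power-law singularities, and that the
theorem of Khanin \& Koci\'c for breaks does not survive any small change of the order.

\end{document}
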